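\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lb}{\bar L}
\newcommand{\bE}{{\bf E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{.5in}
{\Large\bf Cardy-Verlinde Formula and Ach\'ucarro-Ortiz\\[1ex] Black Hole at Fixed Spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.6in}
\begin{abstract}
The Ach\'ucarro-Ortiz black hole has a fixed angular momentum, so its entropy should count the states of one spin sector of a conformal field theory. We prove that it does. Suppose that, as $c\to\infty$, the grand canonical free energy of a family of unitary modular invariant theories takes the BTZ value at one pair of left and right temperatures. Then at all higher temperatures each individual spin sector has the entropy given by the Cardy-Verlinde formula. The proof rests on a bound for the partition function at complex temperatures which holds at every $c$. It gives the fixed-spin density of states with an exponentially small error. For theories sparse in dimension the formula follows for $M-|J|/l>1$, and for theories also sparse in twist it follows for $M^2-J^2/l^2>1$, in units $8G=1$. Neither range can be enlarged.
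\end{abstract}
\end{titlepage}

\section*{Introduction}

Black hole entropy is one of the sharpest tests of holography. In three dimensions, gravity with a negative cosmological constant has an asymptotic conformal symmetry with central charge $c=3l/2G$ \cite{BH}. The Cardy formula \cite{cardy} then reproduces the entropy of the Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ,strom}. Verlinde rewrote that formula in terms of the total and Casimir energies and proposed it for a conformal field theory (CFT) in any dimension \cite{verl}.

Ach\'ucarro and Ortiz obtained a two-dimensional black hole by Kaluza-Klein reduction of the rotating BTZ solution \cite{AO}. Setare and Vagenas showed that its entropy can be put in Cardy-Verlinde form \cite{SV}, and corrections were considered in \cite{SV2,set}. Their result is an identity between thermodynamic quantities, and no states are counted. A count has to meet two demands. First, the semiclassical black hole has energy of order $c$, whereas Cardy's argument takes the energy to infinity at fixed $c$. Second, the spin $J$ is a parameter of the reduced theory, so neighbouring spins must not be averaged over.

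The first demand has been met when spins are averaged. Hartman, Keller and Stoica \cite{HKS} proved that a sparse light spectrum fixes the free energy at large $c$. Their conjecture for arbitrary angular potential was proved by Anous, Mahajan and Shaghoulian \cite{AMS} assuming parity, and by Dey, Pal and Qiao \cite{DPQ} in general. Tauberian methods give the corresponding microcanonical statements, either summed over spins \cite{MZ} or in windows of the two conformal weights which contain several spins \cite{PS}. The special spectra of \cite{CLM} match the BTZ entropy to all orders in $1/c$, also after a sum over spins.

The second demand has been met in other regimes. Mukhametzhanov and Pal \cite{MP} treated a single spin at fixed $c$ and asymptotically high energy. Pal, Qiao and van Rees \cite{PQR} treated a single large spin at fixed $c$ and bounded twist. Pal and Qiao \cite{PQ} reached large $c$ for near-extremal states with $J\gg c^3$, assuming a twist gap. To our knowledge the two demands have not been met together throughout the phase in which black holes dominate. The difficulty is that a free energy at real potentials does not by itself exclude, for instance, that almost all states have even spin. The balance of even and odd spins has been studied on the gravity side in \cite{GK}.

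In this paper we show that wherever the grand canonical ensemble is dominated by the BTZ black hole, every spin sector separately has the Ach\'ucarro-Ortiz entropy. No twist gap, parity or holomorphic factorization is assumed. Our framework is the circle method, used for holomorphic partition functions in \cite{rad,farey}, together with the band-limited test functions of \cite{MZ,MP}. The new ingredient is the estimate away from the saddle point, Theorem 1. It leads to the density of states in Theorem 2, the entropy in Theorem 3 and the optimal ranges in Theorem 4.

\section{Ach\'ucarro-Ortiz Black Hole}

In units $8G=\hbar=1$ the metric is
\be
ds^2=-g(r)dt^2+\frac{dr^2}{g(r)},\qquad g(r)=-M+\frac{r^2}{l^2}+\frac{J^2}{4r^2}.
\ee
In terms of the horizon radii $r_+>r_-\geq0$, the mass, spin and entropy are
\be
M=\frac{r_+^2+r_-^2}{l^2},\qquad |J|=\frac{2r_+r_-}{l},\qquad S_{bh}=4\pi r_+ .
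\ee
The central charge is $c=12l$. We put
\be
k=\frac{\pi c}{12},\qquad E=lM,\qquad \bE=(E_1,E_2)=\tfrac12(E+J,E-J).
\ee
The left and right inverse temperatures $2\pi y_1$ and $2\pi y_2$ are defined by
\be
E_j=\frac{k}{2\pi y_j^2},\qquad j=1,2. \label{saddle}
\ee
For $J\geq0$ this gives $y_{1,2}=l/(r_+\pm r_-)$. With $\sigma(y)=1/y_1+1/y_2$, the entropy and the Hawking temperature $T_H$ satisfy
\be
S_{bh}=2k\sigma(y),\qquad \beta\equiv\frac1{lT_H}=\pi(y_1+y_2).
\ee
The classical grand canonical weight of the black hole is therefore
\be
e^{S_{bh}-2\pi y\cdot\bE}=e^{k\sigma(y)}.
\ee
The semiclassical limit is $c\to\infty$ with $y$ in a compact set and $J$ an integer.

\section{Cardy-Verlinde Formula and Modular Invariance}

For a CFT on a circle of radius $R$ the Cardy-Verlinde formula is
\be
S_{CV}=2\pi R\sqrt{E_C\left(2({\cal E}-E_J)-E_C\right)}, \label{CV}
\ee
where ${\cal E}$ is the total energy and $E_C$ is the Casimir energy. The rotational energy $E_J$ is subtracted in the same way as the electric energy in \cite{cai}. In \cite{SV} the radius and Casimir energy were adjusted to the state. Here we use the radius and Casimir energy of the boundary theory and measure energy from its vacuum:
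\be
R=l,\qquad E_C=\frac{c}{6l}=2,\qquad {\cal E}=M+1,\qquad E_J=\frac{J^2}{4r_+^2}.
\ee
Since $M-E_J=r_+^2/l^2$, we have $S_{CV}=S_{bh}$. What needs proof is that this number counts states.

By a \emph{theory} we mean a list of states with weights $h=(h_1,h_2)$, where $h_j\geq0$ and $h_1-h_2\in\mathbb Z$, which contains the vacuum $h=0$. A state has $E'_j=h_j-c/24$, energy $E'=E_1'+E_2'$ and spin $J'=E_1'-E_2'$. We require that its partition function converge for ${\rm Im}\,\tau_j>0$ and be modular invariant:
\be
Z(\tau)=\sum_{\rm states}e^{2\pi i\,\tau\cdot\bE'},\qquad Z(\tau_1,\tau_2)=Z(-1/\tau_1,-1/\tau_2).
\ee
The usual torus has $\tau_2=-\bar\tau_1$, and invariance for independent $\tau_j$ follows by analytic continuation. Operations on pairs, and inequalities between them, are understood componentwise.

For real $b>0$ define
\be
z(b)=Z(ib)=z(1/b),\qquad A(b)=\sum_{\rm states}e^{-2\pi b\cdot h}=z(b)\,e^{-k(b_1+b_2)}.
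\ee
The function $A$ is at least $1$ and decreases in each variable. Fix a reference point $y^*>0$. The only property of the theory that enters our error bounds is the number
\be
\Lambda=z(y^*)\,e^{-k\sigma(y^*)}=A(1/y^*). \label{Lambda}
\ee
The free energy takes the BTZ value at $y^*$ precisely when $\log\Lambda=o(c)$.

Monotonicity of $A$ gives
\be
z(b)=A(1/b)\,e^{k\sigma(b)}\leq\Lambda e^{k\sigma(b)}\qquad(b\leq y^*). \label{hot}
\ee
Now let $Y\leq y^*$, let $b$ be arbitrary, and put $b'=\min(b,Y)$. From $A(b)\leq A(b')$ we get $z(b)\leq z(b')\exp[k\sum_j(b_j-b_j')]$. Applying (\ref{hot}) at $b'$ yields
\be
z(b)\leq\Lambda\exp\Big[k\sum_j\frac{N_{Y_j}(b_j/Y_j)}{Y_j}\Big],\qquad
N_y(B)=\begin{cases}1/B,&B\leq1,\\ 1+y^2(B-1),&B\geq1.\end{cases} \label{all}
\ee
Finally, dropping the phases before or after the modular transformation gives
\be
|Z(\tau)|\leq z({\rm Im}\,\tau),\qquad |Z(\tau)|\leq z\big(|\tau|^2/{\rm Im}\,\tau\big). \label{phases}
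\ee

\section{Partition Function at Complex Temperature}

To isolate one spin we need $Z(x+iy)$ to be exponentially smaller than $e^{k\sigma(y)}$ for $x\neq0$ with $|x_j|\leq1/2$. Neither bound in (\ref{phases}) suffices. The first ignores $x$. For the second, take $y_1=y_2=y$ and $x_1=-x_2=1/2$, which corresponds to inserting $(-1)^{J'}$. The vacuum alone contributes $e^{2k(y+1/4y)}$ to this bound, which exceeds $e^{2k/y}$ when $y>\sqrt3/2$. The black hole, however, dominates up to $y=1$. We shall therefore use the two bounds on the two edges of a strip and interpolate.

\subsection{An inequality in one variable}

Let $\langle\cdot\rangle$ denote the average over $\xi\in\mathbb R$ with the probability density $\frac\pi4\cosh^{-2}(\pi\xi/2)$. It is symmetric, and
\be
\langle\xi^2\rangle=\frac13,\qquad\langle\xi^4\rangle=\frac7{15},\qquad {\rm Prob}(\xi>r)=\frac1{1+e^{\pi r}}.
\ee
For $0\leq L<1$ write $\Lb=1-L$ and
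\be
B(X,L;\xi)=\frac{(X+L\xi)^2+\Lb^2}{\Lb}. \label{B}
\ee
Given $y>0$ and $0<|x|\leq1/2$, we look for an $L$ such that $\langle N_y(B)\rangle<1+L$ at $X=x/y$.

By symmetry we may take $X>0$. At fixed $X$ the function $N_y$ increases with $y$, so it is enough to treat $x=1/2$, that is $X=1/(2y)$. We choose
\be
L=\frac1{2(1+y^2)},\qquad q=\sqrt{L\Lb}\leq\frac12,\qquad Q=(X+L\xi)^2-q^2 .
\ee
Then $B=1+Q/\Lb$ and $B\geq\Lb$. Writing $Q_\pm=\max(\pm Q,0)$, we have
\be
N_y(B)-1\leq\alpha Q_++\gamma Q_-,\qquad \alpha=y^2/\Lb,\quad\gamma=1/\Lb^2 .
\ee
It remains to show that
\be
\alpha\langle Q_+\rangle+\gamma\langle Q_-\rangle<L. \label{goal}
\ee
Using $y^2L=\frac12-L$, the mean $\mu=\langle Q\rangle$ satisfies
\be
\mu=\frac1{4y^2}-L+\frac{4L^2}3,\qquad L-\alpha\mu=\alpha L\Big(\frac12-\frac L3\Big)>0. \label{mu}
\ee

\medskip\noindent\emph{The case $y\leq1$.} Since $Q_+=Q+Q_-$, inequality (\ref{goal}) is equivalent to
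\be
(y^2+1/\Lb)\,\langle Q_-\rangle<y^2L\Big(\frac12-\frac L3\Big). \label{case1}
\ee
The factor $y^2+1/\Lb=y^2+1+(1+2y^2)^{-1}$ is convex in $y^2$, so it is at most $7/3$. Also $\frac12-\frac L3\geq\frac13$. From $Q_-\leq2q\,(q-X-L\xi)_+$ we obtain
\be
\langle Q_-\rangle\leq L\int_D^\infty\frac{dr}{1+e^{\pi r}}\leq\frac L\pi e^{-\pi D},\qquad D=\frac{X-q}L=\frac1y+y-\sqrt{1+2y^2}.
\ee
Thus (\ref{case1}) follows if $y^{-2}e^{-\pi D}<\pi/7$. The logarithmic derivative of $y^{-2}e^{-\pi D}$ is
\be
\pi\Big(\frac1{y^2}-1+\frac{2y}{\sqrt{1+2y^2}}\Big)-\frac2y\ \geq\ \pi\Big(\frac1{y^2}-1+y\Big)-\frac2y\ \geq\ \frac{\pi-2}y>0,
\ee
where the second step uses $(1-y)(1-y^2)\geq0$. The maximum is therefore at $y=1$, where $e^{-\pi(2-\sqrt3)}<0.44<\pi/7$.

\medskip\noindent\emph{The case $y\geq1$.} Now $L\leq1/4$. Since $y^2L^2\leq1/16$, the variance of $Q$ obeys
\be
V=\frac{L^2}{3y^2}+\frac{16L^4}{45}\leq\frac{16L^2}{45y^2}. \label{V}
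\ee
By the Cauchy-Schwarz inequality, the left side of (\ref{goal}) is at most
\be
\tfrac12(\alpha-\gamma)\mu+\tfrac12(\alpha+\gamma)\sqrt{\mu^2+V}.
\ee
Both $L-\alpha\mu$ and $L+\gamma\mu=\gamma\big(\frac1{4y^2}-\frac23L^2+L^3\big)$ are positive. After squaring, (\ref{goal}) therefore follows from
\be
(\alpha+\gamma)^2V<4(L-\alpha\mu)(L+\gamma\mu).
\ee
Insert (\ref{mu}) and (\ref{V}), eliminate $y$, and multiply by $\Lb^2/L$. The sufficient condition becomes $G(L)<F(L)$, where
\begin{gather}
G(L)=\frac{16\,(\frac12+L^2/\Lb)^2}{45\,(\frac12-L)},\qquad F(L)=\Big(1+\frac L{3\Lb}\Big)p(L),\\
p(L)=\frac12-\frac{2L}3+\frac{7L^2}3-2L^3 .
\end{gather}
The function $G$ is increasing. For $L\leq2/9$,
\be
G\leq G(2/9)<0.41,\qquad F\geq p\geq\frac12-\frac{2L}3+\frac{11L^2}6\geq\frac{29}{66}>0.43 .
\ee
For $2/9\leq L\leq1/4$ we have $p'\geq p'(2/9)=2/27$, so $F$ is increasing and
\be
G\leq G(1/4)=\frac{196}{405}<0.484,\qquad F\geq F(2/9)>0.487 .
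\ee
This establishes (\ref{goal}) in both cases.

\begin{lemma}
For every $y>0$ and $0<|x|\leq1/2$ there is $L\in(0,1/2)$ such that $\langle N_y(B(x/y,L;\xi))\rangle<1+L$.
\end{lemma}

\subsection{Interpolation between the two channels}

We use Hirschman's form of the three-lines theorem \cite{hir}. If $f$ is holomorphic and bounded on the closed strip $0\leq{\rm Re}\,\zeta\leq1$, then for $0<\lambda<1$
\be
\log|f(\lambda)|\leq\frac{\sin\pi\lambda}2\int_{-\infty}^\infty\left[\frac{\log|f(i\xi)|}{\cosh\pi\xi-\cos\pi\lambda}+\frac{\log|f(1+i\xi)|}{\cosh\pi\xi+\cos\pi\lambda}\right]d\xi . \label{hirsch}
\ee
The two kernels have total weights $1-\lambda$ and $\lambda$. Let $\langle\cdot\rangle_\lambda$ be the average with the second kernel divided by $\lambda$. As $\lambda\to0$ its density tends to that of $\langle\cdot\rangle$, and for $\lambda\leq1/2$ it is bounded by $\pi/(2\cosh\pi\xi)$.

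Take $y<y^*$ and $x\neq0$ with $|x_j|\leq1/2$. If $x_j\neq0$, let $L_j$ be given by Lemma 1 for $(x_j,y_j)$. If $x_j=0$, put $L_j=0$. For small $\lambda$ the numbers $Y_j=y_j/(1-\lambda L_j)$ satisfy $Y<y^*$. Define
\be
f(\zeta)=Z(\tau(\zeta)),\qquad \tau_j(\zeta)=x_j+iY_j(1-L_j\zeta).
\ee
Then $f(\lambda)=Z(x+iy)$, and $f$ is bounded on the strip by the first bound in (\ref{phases}).

On ${\rm Re}\,\zeta=0$, that bound and (\ref{hot}) give $|f|\leq\Lambda e^{k\sigma(Y)}$. On $\zeta=1+i\xi$ we have
\be
\frac{|\tau_j|^2}{{\rm Im}\,\tau_j}=Y_jB_j,\qquad B_j=B(x_j/Y_j,L_j;\xi),
\ee
and we use the second bound in (\ref{phases}) followed by (\ref{all}). Substitution in (\ref{hirsch}) gives
\be
|Z(x+iy)|\leq\Lambda e^{k\Phi},\qquad\Phi=\sum_j\frac{1-\lambda L_j}{y_j}\Big[1+\lambda\big(\langle N_{Y_j}(B_j)\rangle_\lambda-1\big)\Big]. \label{Phi}
\ee
The exponent $\Phi$ depends neither on the theory nor on $c$. The integrands grow only quadratically in $\xi$, so dominated convergence gives, as $\lambda\to0$,
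\be
\Phi=\sigma(y)+\lambda\sum_j\frac{\langle N_{y_j}(B(x_j/y_j,L_j;\xi))\rangle-1-L_j}{y_j}+o(\lambda).
\ee
A term of the sum vanishes if $x_j=0$ and is negative otherwise, by Lemma 1. Hence $\Phi<\sigma(y)$ for some $\lambda>0$.

Keep this $\lambda$ and these $L_j$ fixed. The bound (\ref{Phi}) remains valid for all nearby $(x,y)$, including those with $|x_j|>1/2$, and $\Phi$ is continuous in $(x,y)$. So $\sigma-\Phi$ is bounded below by a positive constant on a neighbourhood of the original point. Covering a compact set by finitely many such neighbourhoods, we arrive at the following.

\begin{theorem}
Let $K$ be a compact subset of $\{0<y<y^*\}$ and let $0<\eta<1/2$. There are $s_0,\kappa>0$, depending only on $K$, $y^*$ and $\eta$, such that every theory, at every $c>0$, obeys
\[
|Z(x+iy)|\leq\Lambda\,e^{k(\sigma(y)-\kappa)}\qquad\text{for }y\in K,\quad\eta\leq\max_j|x_j|\leq\tfrac12+s_0 .
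\]
\end{theorem}

\section{Entropy of Ach\'ucarro-Ortiz Black Hole at Fixed Spin}

Let the black hole have integer $J$ and $y\in K$. Choose $\eta\in(0,1/2)$ so small that
\be
\frac{y_j}{\eta^2+y_j^2}\geq\frac1{y_j^*}+\eta\qquad\text{on }K, \label{eta}
\ee
and take $s_0$ from Theorem 1. From now on $C$ and $\kappa$ denote positive constants which depend only on $K$ and $y^*$ and may change from line to line.

For real $n$ and $s$, put $\tau=x+iy$ with $x_1=s/2+n$ and $x_2=s/2-n$. Since spins are integers,
\be
T_J(s)\equiv\sum_{J'=J}e^{-(\beta-i\pi s)(E'-E)}=\int_{-1/2}^{1/2}dn\,Z(\tau)\,e^{-2\pi i\tau\cdot\bE}. \label{T}
\ee
By (\ref{saddle}), $|e^{-2\pi i\tau\cdot\bE}|=e^{k\sigma(y)}$. We call the square $\max_j|x_j|\leq\eta$ the central region.

\subsection{Density of states}

Call a state \emph{light} if $h_1,h_2<c/24$. There are finitely many. In the modular transformed sum, a state contributes $e^{w_1+w_2}$, where
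\be
w_j=\frac{ik_j}{\tau_j},\qquad k_j=k-2\pi h_j,\qquad{\rm Re}\,w_j=k_jb_j,\qquad b_j=\frac{y_j}{x_j^2+y_j^2}.
\ee
For $a>0$, expansion of the modified Bessel function $I_1$ gives
\be
e^{ia/\tau}-1=\int_0^\infty du\,\varrho_a(u)\,e^{2\pi i\tau u},\qquad\varrho_a(u)=\sqrt{\frac{2\pi a}u}\;I_1\big(2\sqrt{2\pi au}\big).
\ee
We set $\varrho_a(u)=0$ for $u<0$ and define the nonnegative density
\be
\rho_J(E')=\frac12\sum_{\rm light}\varrho_{k_1}\Big(\frac{E'+J}2\Big)\,\varrho_{k_2}\Big(\frac{E'-J}2\Big). \label{rho}
\ee
Its transform over $E'$ and all real values of the spin is
\be
{\cal F}(\tau)=\sum_{\rm light}(e^{w_1}-1)(e^{w_2}-1).
\ee
To compare $Z$ with ${\cal F}$, note that light states have $k_j>0$. Hence, for any $v\geq0$,
\be
\sum_{\rm light}e^{k_1v_1+k_2v_2}\leq z\big(\max(v,1/y^*)\big)\leq\Lambda\exp\Big[k\sum_j\max(v_j,1/y_j^*)\Big]. \label{light}
\ee

In the central region we write
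\be
Z-{\cal F}=\sum_{\rm light}(e^{w_1}+e^{w_2}-1)+\sum_{\rm other}e^{w_1+w_2}.
\ee
For the first sum, apply (\ref{light}) with $v=(b_1,0)$, $(0,b_2)$ and $(0,0)$. Since $b_j\leq1/y_j$ and $1/y_j^*<1/y_j$, this sum is at most $3\Lambda e^{k(\sigma(y)-\kappa)}$ in modulus. In the second sum $2\pi(h_1+h_2)\geq k$, and $b_j\geq1/y_j^*+\eta$ by (\ref{eta}). Its modulus is therefore at most $\Lambda e^{k(\sigma(y)-\eta)}$.

Outside the central region, Theorem 1 bounds $Z$ for $|n|\leq1/2$ and $|s|\leq s_0$. For ${\cal F}$ we use $|e^w-1|\leq|w|e^{{\rm Re}\,w}$, valid for ${\rm Re}\,w\geq0$. At least one $b_j$ is now below $y_j/(\eta^2+y_j^2)$, so (\ref{light}) gives
\be
|{\cal F}(\tau)|\leq\frac{k^2}{|\tau_1\tau_2|}\,\Lambda e^{k(\sigma(y)-\kappa)}.
\ee
This is integrable over all real $n$, since $\int dn/|\tau_1\tau_2|\leq\pi/\sqrt{y_1y_2}$. The factor $k^2$ is absorbed by decreasing $\kappa$.

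We may therefore replace $Z$ by ${\cal F}$ in (\ref{T}), and extend the integral to the real line, at a cost of at most $C\Lambda e^{2k\sigma(y)-\kappa c}$. At fixed $s$, the function ${\cal F}$ is integrable in $n$ and is the Fourier transform of a continuous integrable function of the spin. Fourier inversion then gives the next result.

\begin{theorem}
For every theory, every $c>0$, every black hole with integer $J$ and $y\in K$, and all $|s|\leq s_0$,
\[
\left|\,\sum_{J'=J}e^{-(\beta-i\pi s)(E'-E)}-\int dE'\,\rho_J(E')\,e^{-(\beta-i\pi s)(E'-E)}\right|\leq C\Lambda\,e^{S_{bh}-\kappa c}.
\]
\end{theorem}

\subsection{Microcanonical entropy}

Consider now a family of theories with $c\to\infty$. Let ${\cal N}_J(E,\delta)$ be the number of states with spin exactly $J$ and $|E'-E|\leq\delta$.

Suppose first that $\log\Lambda=o(c)$. By $I_1(u)\sim e^u/\sqrt{2\pi u}$, the vacuum term of (\ref{rho}) for $|E'-E|\leq1$ equals
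\be
(1+o(1))\,\frac{6(y_1y_2)^{3/2}}c\,e^{S_{bh}+\beta(E'-E)}.
\ee
All other terms are nonnegative. Theorem 2 at $s=0$ and (\ref{hot}) thus give, for large $c$,
\be
\frac{e^{S_{bh}}}{Cc}\leq T_J(0)\leq\Lambda e^{S_{bh}}. \label{canon}
\ee
So the canonical ensemble of the spin $J$ sector has the Ach\'ucarro-Ortiz free energy.

Next, apply (\ref{hot}) at $y-(t,t)$ with $|t|$ small. The term linear in $t$ cancels by (\ref{saddle}), and
\be
\sum_{J'=J}e^{-(\beta-2\pi t)(E'-E)}\leq\Lambda e^{S_{bh}+Ckt^2}.
\ee
For $\delta=o(c)$ we take $t=\pm\pi\delta/(Ck)$. The states with $|E'-E|>\delta$ then contribute at most $2\Lambda e^{S_{bh}-\kappa\delta^2/c}$ to $T_J(0)$. If $\delta$ is a sufficiently large multiple of $\sqrt{c\log(c\Lambda)}$, this is less than half of the lower bound in (\ref{canon}). The remaining states have weights between $e^{-\beta\delta}$ and $e^{\beta\delta}$. Hence $\log{\cal N}_J=S_{bh}+O(\delta)$.

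Suppose next that $\Lambda$ stays bounded. Let
\be
\phi(u)=\int_{-s_0}^{s_0}ds\,\hat\phi(s)\,e^{i\pi su}
\ee
be integrable, with $\hat\phi$ continuous, so that $\int\phi\,du=2\hat\phi(0)$. Integrate (\ref{T}) against $\hat\phi(s)$, using $dn\,ds=dx_1dx_2$. By Theorem 1, only the central region matters. There modular invariance gives exactly
\be
Z(\tau)\,e^{-2\pi i\tau\cdot\bE}=A(i/\tau)\,\exp\Big[S_{bh}-k\sum_j\frac{x_j^2}{y_j^2(y_j-ix_j)}\Big].
\ee
The function $A(b)$ is holomorphic and bounded by $\Lambda$ for ${\rm Re}\,b>1/y^*$. By (\ref{eta}) and Cauchy's estimate, $A(i/\tau)=A(1/y)+O(|x|)$ uniformly in $c$. Rescaling $x$ by $k^{-1/2}$ and using dominated convergence, we find
\be
\sum_{J'=J}\phi(E'-E)\,e^{-\beta(E'-E)}=\Big(\int\phi\,du+o(1)\Big)\bar\rho, \label{smooth}
\ee
where
\be
\bar\rho=\frac6c\left(\frac{l^2}{r_+^2-r_-^2}\right)^{3/2}A(1/y)\,e^{S_{bh}},\qquad1\leq A(1/y)\leq\Lambda. \label{rhobar}
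\ee

To pass to a sharp window we follow \cite{MZ,MP}. Selberg's construction \cite{vaaler} provides functions $\phi_\pm$ of the above form which bound the indicator of $[-\delta,\delta]$ from above and below, with $\int\phi_\pm\,du=2\delta\pm2/s_0$. We insert them in (\ref{smooth}), bound $e^{-\beta(E'-E)}$ inside the window by $e^{\pm\beta\delta}$, and recall that $S_{bh}=S_{CV}$. Both cases are summarized as follows.

\begin{theorem}
Consider a family of theories with $c\to\infty$, and black holes with integer $J$ and $y\in K$.

(a) If $\log\Lambda=o(c)$, there is a width $\delta=O(\sqrt{c\log(c\Lambda)})=o(c)$ for which
\[
\log{\cal N}_J(E,\delta)=S_{CV}+O(\delta).
\]

(b) If $\Lambda$ is bounded, then (\ref{smooth}) holds, and for every fixed $\delta>0$
\[
2e^{-\beta\delta}\Big(\delta-\frac1{s_0}\Big)-o(1)\leq\frac{{\cal N}_J(E,\delta)}{\bar\rho}\leq2e^{\beta\delta}\Big(\delta+\frac1{s_0}\Big)+o(1).
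\]
In particular, for fixed $\delta>1/s_0$,
\[
\log{\cal N}_J(E,\delta)=S_{CV}-\log c+O(1).
\]
\end{theorem}

The vacuum part of the prefactor (\ref{rhobar}) agrees with the formal saddle point evaluation of the Cardy formula \cite{carlip}. The coefficient of the logarithm refers to fixed $r_\pm/l$, not to fixed $c$.

\section{Range of Validity of Cardy-Verlinde Formula}

It remains to find the points $y^*$ at which the hypothesis on $\Lambda$ holds. Fix $\epsilon>0$ and consider two standard conditions on a family of theories.

\begin{itemize}
\item[(D)] For every $b_1=b_2>1$, the sum of $e^{-2\pi b\cdot h}$ over states with $h_1+h_2\leq c/12+\epsilon$ is bounded as $c\to\infty$.
\item[(T)] For every $b$ with $b_1b_2>1$, the sum of $e^{-2\pi b\cdot h}$ over states with $h_1+h_2\leq c/12+\epsilon$ or $\min_jh_j<c/24$ is bounded as $c\to\infty$.
\end{itemize}

Either condition implies that $A(b)$ is bounded at the stated points. This is known \cite{HKS,AMS,DPQ}, and we recall the argument of \cite{HKS,AMS} in a form which does not need parity. Split $z=z_0+z_1$, where $z_0$ contains the states named in the condition, and put $\tilde b=(b_2,b_1)$. Then $b>1/\tilde b$. The states in $z_1$ have $E'>\epsilon$, and in case (T) they also have $E_j'\geq0$. Hence
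\be
z_1(b)\leq\theta\,z_1(1/\tilde b)\leq\theta\,z(\tilde b),\qquad\theta=e^{-2\pi\epsilon\min(b_1-1/b_2,\;b_2-1/b_1)}<1 .
\ee
Adding the same inequality with $b$ and $\tilde b$ exchanged gives
\be
z(b)+z(\tilde b)\leq\frac{z_0(b)+z_0(\tilde b)}{1-\theta},
\ee
which bounds $A(b)$. Taking $y^*=1/b$, Theorem 3(b) applies for $\max_jy_j<1$ under (D), and for $y_1y_2<1$ under (T). If the sums are only $e^{o(c)}$, Theorem 3(a) applies in the same ranges.

To see that these ranges are optimal we use symmetric orbifolds, whose free energy and excess entropy were studied in \cite{keller,HKS}. We check that the excess is present at each spin. Let ${\cal V}$ be the moonshine module, with character $\sum_{m\geq-1}d(m)e^{2\pi im\tau}$. Its coefficients obey $\log d(m)=4\pi\sqrt m+O(\log m)$ \cite{rad}. The two families
\be
{\rm I}:\ {\rm Sym}^N({\cal V}\otimes\bar{\cal V}),\qquad\qquad{\rm II}:\ {\rm Sym}^N({\cal V})\otimes\overline{{\rm Sym}^N({\cal V})}
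\ee
have $c=24N$. Their states are collections of cycles of total length $N$ \cite{DMVV}. In family I, a cycle of length $n$ has $d(m_1)d(m_2)$ states of weights $h_j=n+m_j/n$ for each pair $m_1\equiv m_2$ mod $n$. In family II the left and right cycles are independent, and $n$ divides $m$.

Modular invariance of the character gives
\be
\sum_md(m)\,e^{-2\pi b(n+m/n)}=O\big(e^{-2\pi n(b-1/b)}\big)
\ee
at fixed $b>0$. The sum of $e^{-2\pi b\cdot h}$ over all states of a single cycle therefore converges for $b_1b_2>1$ in family I, and for $b_1,b_2>1$ in family II. In these ranges $A(b)$ is bounded, uniformly in $N$, by the convergent product of $(1-e^{-2\pi b\cdot h})^{-1}$ over the non-vacuum states of a single cycle. So family I satisfies (T) and family II satisfies (D).

Now take one cycle of length $n=\lfloor\nu N\rfloor$, with $0<\nu\leq1$, and leave the other $N-n$ copies in the vacuum. In family I choose
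\be
m_1=\lfloor n(E_1+N-n)\rfloor,\qquad m_2=m_1-nJ.
\ee
These states have spin exactly $J$ and $|E'-E|\leq2$. As $E_j=N/y_j^2$, the logarithm of their number is
\be
4\pi N\big[f_1(\nu)+f_2(\nu)\big]+O(\log N),\qquad f_j(\nu)=\sqrt{\nu\,(y_j^{-2}+1-\nu)} .
\ee
At $\nu=1$ the leading term is $S_{bh}$, and $f_j'(1)=\frac12(1/y_j-y_j)$. If $y_1y_2>1$, then $f_1'(1)+f_2'(1)<0$, so a slightly shorter cycle has a larger entropy.

In family II we choose the lengths $n_j=\lfloor\nu_jN\rfloor$ independently, with $m_j=n_j(\lfloor E_j\rfloor+N-n_j)$. Again the spin is $J$ and $|E'-E|\leq2$. The entropy is now $4\pi N[f_1(\nu_1)+f_2(\nu_2)]+O(\log N)$, which exceeds $S_{bh}$ for a suitable choice as soon as one $y_j>1$. Translating the conditions on $y$ by (\ref{saddle}), we have proved our last result.

\begin{theorem}
The fixed-spin Cardy-Verlinde formula of Theorem 3(b) holds on compact subsets of
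\[
M-\frac{|J|}l>1\quad\text{under (D)},\qquad\qquad M^2-\frac{J^2}{l^2}>1\quad\text{under (T)}.
\]
For non-extremal black holes outside the closure of either region, there is a family satisfying the corresponding condition in which $\log{\cal N}_J(E,2)$ exceeds $S_{CV}$ by a positive multiple of $c$.
\end{theorem}

\section{Conclusions}

The agreement between the Ach\'ucarro-Ortiz entropy and the Cardy-Verlinde formula was originally a thermodynamic identity. We have shown that it is a count of the states of one spin sector. The only input beyond unitarity and modular invariance is that the BTZ black hole dominates the grand canonical ensemble at some lower pair of temperatures. Any domain in which this dominance is established, including those found in \cite{DPQ} under weaker conditions on the twist, is therefore inherited by every individual spin. Under condition (T) the domain extends to the Hawking-Page curve.

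Some questions are left open. We have not computed the best values of $\kappa$ and $s_0$, so the smallest admissible energy window is not determined. Our constants are uniform only for $y$ in a compact set, which excludes the near-extremal scaling limit. Finally, the states we count belong to the two-dimensional CFT of the parent BTZ geometry, and no independent one-dimensional dual has been constructed.

\end{document}
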